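\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Place}{\textsc{Place}}

\title{Distant Representatives for Rectangles via Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-parallel rectangles, the distant representatives problem asks for one point in each, with the smallest pairwise distance as large as possible. Biedl, Lubiw, Naredla, Ralbovsky and Stroud approximated it within factors $5$, $\sqrt{34}$ and $6$ in the $L_1$, $L_2$ and $L_\infty$ norms. We give a short proof of their theorem. It needs one elementary fact about two tilings of the plane, one application of the pigeonhole principle, and an ordinary binary search. The factors are the same, and the run time is $O(n^2\log^2 n)$ on a word RAM for all three norms.
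\end{abstract}

\section{Introduction}

Fiala, Kratochv\'{\i}l and Proskurowski~\cite{fiala} proposed \emph{distant representatives} as a metric version of Hall's distinct representatives. One point is to be selected from each of $n$ given objects, and the selected points should be far apart. The problem arises in map labelling: points are at least $\delta$ apart exactly when the open balls of diameter $\delta$ around them, which serve as labels, do not overlap.

For intervals on a line, a scheduling algorithm of Simons~\cite{simons} decides whether a given distance can be achieved. In the plane this question is NP-hard already for unit squares or unit discs~\cite{fiala}. Constant-factor approximations were found by Cabello~\cite{cabello} for squares and discs, and by Biedl et al.~\cite{biedl} for axis-parallel rectangles. The difficulty with rectangles is that they can be very long and still miss every point of a grid.

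\paragraph*{Our Results}
We reprove the approximation theorem of~\cite{biedl}, in both its optimization form (Theorem~\ref{thm:opt}) and its decision form (Corollary~\ref{cor:dec}). Table~\ref{tab} compares the bounds. The hardness results of~\cite{biedl} are independent of this theorem, and we do not revisit them.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & $L_1$ & $L_2$ & $L_\infty$\\ \hline
factor, in~\cite{biedl} and here & $5$ & $\sqrt{34}$ & $6$\\
run time proved in~\cite{biedl} & $O(n^2\,\mathrm{polylog}(nD))$ & $O(n^2\,\mathrm{polylog}(nD))$ & $O(n^2\log^2 n)$\\
run time proved here & $O(n^2\log^2 n)$ & $O(n^2\log^2 n)$ & $O(n^2\log^2 n)$
\end{tabular}
\caption{Bounds for $n$ rectangles with integer coordinates in $[0,D]$. Biedl et al.\ remark that $O(n^2\log^2 n)$ is also attainable for $L_1$ and $L_2$, by a complicated method that they omit.}
\label{tab}
\end{table}

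Two changes make the proof short.

First, we tile the plane and require that no tile be met by two labels. This one rule excludes every kind of conflict between representatives. Its analysis rests on one geometric statement, Claim~\ref{cl:cross}, which is checked with a few inequalities. The claim replaces the classification of empty ``cavities'' in~\cite{biedl}, the inspection of their unions in figures, and the separate arguments for the three kinds of conflict among big and small rectangles.

Second, we translate the input so that a failed test yields a slightly stronger bound on the optimum. The gain is only a factor $1-\Theta(1/n)$, but it pays for the step size of a binary search over evenly spaced values. To reach the exact factors without such a gain, Biedl et al.\ need two different searches. For $L_\infty$ they characterize the possible optimum values and apply selection in sorted matrices. For $L_1$ and $L_2$ they study the values at which their test switches from success to failure, bound the bit complexity of these values, detect them by symbolic perturbation, and locate one with continued fractions. None of these steps is needed here. We also take no square roots, and our output is rational even for $L_2$.

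\paragraph*{Background.}
The overall plan is Cabello's~\cite{cabello}: match big objects to sites of a grid, treat small objects separately, and search over the grid spacing. He obtained factor $2$ for squares in $L_\infty$ and $8/3$ for discs in $L_2$. Dumitrescu and Jiang~\cite{dj} gave better factors for unit discs and for disjoint discs.

Biedl et al.~\cite{biedl} replaced grid points by \emph{blocker-shapes}. Theirs is the only earlier proof for rectangles that we know, and ours owes much to it. We use their two lattices, and our \emph{cores} are their $L$-shapes and the convex hulls of their $+$-shapes. We also use their idea of rounding an optimal point to the nearest shape within its rectangle and bounding its distance to that shape's anchor.

Trying several translates of a grid is familiar from Hochbaum and Maass~\cite{hm}. Finding augmenting paths by deleting visited points from a geometric data structure is a technique of Efrat, Itai and Katz~\cite{eik}, also used in~\cite{cabello,biedl}.

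\paragraph*{Definitions and Preliminaries}
The input is a list of $n\ge2$ closed axis-parallel rectangles with integer coordinates in $[0,D]$. Segments and points are allowed. Fix $\ell\in\{1,2,\infty\}$ and let $d_\ell$ be the $L_\ell$-distance. A \emph{solution} chooses a point $p(R)\in R$ for each rectangle $R$. Its \emph{value} is the least distance between the points of two rectangles, and $\delta^*$ is the largest value of a solution. Put
\[
(f_1,f_2,f_\infty)=(5,\sqrt{34},6),\qquad (s_1,s_2,s_\infty)=(2,\sqrt2,1),\qquad N=12n+1,\qquad K=5N.
\]

As in~\cite{biedl}, we use the word RAM. Arithmetic, including integer division, takes constant time on numbers of $O(\log(nD))$ bits, or $O(\log(nD)+t)$ bits if a $t$-bit rational parameter is supplied.

Besides augmenting paths we use one outside result, which~\cite{biedl} also uses and which affects only the run time. Mortensen's \emph{range structure}~\cite{mortensen} maintains up to $m$ points in the plane with $O(\log m)$ time per insertion or deletion, and reports the $k$ points in an axis-parallel query box in $O(\log m+k)$ time.

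\section{Approximating the decision problem}
\label{sec:decision}

This section describes a test at a given scale $\gamma$. We picture a label around each representative and hand out tiles to the rectangles. A rectangle that can fit its label inside one tile asks for any one such tile. Every other rectangle puts its label at a corner and asks for all the tiles that the label meets.

\begin{theorem}
\label{thm:place}
There is an algorithm $\Place(\gamma)$ that, given a rational $\gamma>0$, runs in $O(n^2\log n)$ time and either returns a solution of value at least $s_\ell\gamma$ or fails. If it fails, then
\[
\delta^*<\Bigl(1-\frac1K\Bigr)f_\ell\, s_\ell\,\gamma .
\]
\end{theorem}

We use one of two tilings (Figure~\ref{fig}). Each has a lattice of \emph{anchors}, a closed \emph{tile} $T(z)$ and a closed \emph{core} $C(z)$ for each anchor $z$, and an open \emph{label} $L(q)$ for each point $q$. Each also comes with a set $\Phi$ of linear forms.

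\begin{itemize}
\item \textbf{Diamonds, for $\ell=1,2$.} The anchors are the integer points $(x,y)$ with $x+y\equiv x-y\equiv0\pmod 4$. The tile $T(z)$ and the core $C(z)$ are the $L_1$-balls of radius $2$ and $1$ around $z$. The label $L(q)$ is the open $L_1$-ball of radius $1$ around $q$. In the coordinates $(x+y,\,x-y)$ this is the usual tiling by squares of side $4$. Let $\Phi=\{\pm x,\ \pm y,\ \pm x\pm y\}$.

\item \textbf{Trominoes, for $\ell=\infty$.} The anchors are the integer points $(x,y)$ with $x\equiv y\pmod3$. The tile $T(z)$ is the union of the unit squares centred at $z$, $z+(1,0)$ and $z+(0,1)$. This is a tiling because $x-y$ takes each residue modulo $3$ once on these centres. The core $C(z)$ consists of the segments from $z$ to the other two centres. The label $L(q)$ is the open unit square centred at $q$. Let $\Phi=\{\pm x,\ \pm y\}$.
\end{itemize}

In both tilings a label meets at most four tiles, and the label of a point of $C(z)$ meets only the tile $T(z)$. Points with disjoint labels are at $L_\ell$-distance at least $s_\ell$; for $\ell=2$ this uses $d_2\ge d_1/\sqrt2$. In particular, points of different cores are at $L_1$-distance at least $1$.

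\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.35]
\clip (-7,-5) rectangle (7,5);
\foreach \a in {-3,...,3}{\foreach \b in {-3,...,3}{
 \begin{scope}[shift={({2*(\a)+2*(\b)},{2*(\a)-2*(\b)})}]
 \draw (2,0)--(0,2)--(-2,0)--(0,-2)--cycle;
 \fill[gray!50] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
 \fill (0,0) circle (0.16);
 \end{scope}}}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.7]
\clip (-3.25,-2.25) rectangle (3.75,2.75);
\foreach \a in {-4,...,4}{\foreach \b in {-3,...,3}{
 \begin{scope}[shift={({(\a)+3*(\b)},{\a})}]
 \draw (-.5,-.5)--(1.5,-.5)--(1.5,.5)--(.5,.5)--(.5,1.5)--(-.5,1.5)--cycle;
 \draw[gray!70,line width=2pt] (0,1)--(0,0)--(1,0);
 \fill (0,0) circle (0.08);
 \end{scope}}}
\end{tikzpicture}
\caption{The diamond and tromino tilings, with anchors in black and cores in gray.}
\label{fig}
\end{figure}

\paragraph*{Algorithm $\Place(\gamma)$.}
\begin{enumerate}
\item Scale the input by $1/\gamma$. Then translate it by $(i/N,\,2i/N)$, with $i\in\{0,\dots,N-1\}$ chosen so that for every rectangle $R$ and every $\varphi\in\Phi$,
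\begin{equation}
\text{the fractional part of }\max_{p\in R}\varphi(p)\text{ is less than }1-1/N. \tag{$*$}
\end{equation}
\item Call a rectangle \emph{big} if it meets a core, and \emph{small} otherwise. A big rectangle $R$ makes one \emph{request}, which \emph{accepts} every anchor whose core meets $R$.
\item For a small rectangle $R$, let $p(R)$ be its lower left corner. For each tile $T(z)$ that meets $L(p(R))$, the rectangle makes one request, which accepts only $z$.
\item Match all requests to distinct anchors that they accept. If this is impossible, fail.
\item For a big rectangle $R$ matched to $z$, choose $p(R)\in R\cap C(z)$. Undo the transformation of Step~1 and return all the points $p(R)$.
\end{enumerate}

Step~1 is always possible. The translation adds $ci/N$ to $\varphi$, where $c=\varphi(1,2)\in\{\pm1,\pm2,\pm3\}$ is coprime to $N$. As $i$ varies, the fractional part in $(*)$ therefore runs through $N$ values spaced $1/N$ apart, exactly one of which lies in $[1-1/N,1)$. So each pair $(R,\varphi)$ rules out one $i$, and there are at most $8n<N$ pairs.

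\paragraph*{Implementation and Runtime.}
Trying every $i$ in Step~1 takes $O(n^2)$ time. All coordinates are rationals that fit in $O(1)$ words.

The anchors whose cores meet $R=[x_1,x_2]\times[y_1,y_2]$ are the anchors in a union of at most three boxes. For trominoes, the boxes are $[x_1-1,x_2]\times[y_1,y_2]$ and $[x_1,x_2]\times[y_1-1,y_2]$. For diamonds, they are $[x_1-1,x_2+1]\times[y_1,y_2]$ and the segments $[x_1-1+h,\,x_2+1-h]\times\{j\}$ for the two integers $j$ whose distance $h$ from $[y_1,y_2]$ lies in $(0,1]$. The anchors form three translates of $3\mathbb Z^2$ or two translates of $4\mathbb Z^2$. Hence we can test in $O(1)$ time whether a box contains an anchor, and generate its anchors in $O(1)$ time each.

Steps~2, 3 and~5 thus take constant time per rectangle. In Step~5 we clamp each coordinate of $z$ to the corresponding interval of $R$. For any $c\in R\cap C(z)$, the resulting point lies in the box spanned by $z$ and $c$, which is contained in $C(z)$.

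In Step~4 there are at most $4n$ requests. Add them one at a time, each by a breadth-first search for an augmenting path. If a search finds none, no matching covers all requests. Keep the matched anchors in a balanced search tree and in a range structure, and give each request a cursor that runs once through the anchors it accepts. When the search reaches a request, advance its cursor past matched anchors. If the cursor stops at an unmatched anchor, augment. Otherwise, report and delete the anchors of the range structure that lie in the request's boxes, and enqueue their partners. Reinsert the deleted anchors when the search ends.

Apart from cursor moves, a search takes $O(n\log n)$ time. A matched anchor stays matched, so no cursor needs to go back. At most $4n$ anchors are ever matched, so each cursor moves $O(n)$ times in total, at $O(\log n)$ time per move. Step~4 therefore takes $O(n^2\log n)$ time.

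\paragraph*{Correctness.}
For the rest of this section we measure everything, including $\delta^*$, in the coordinates produced by Step~1. Theorem~\ref{thm:place} follows from the next two lemmas by scaling back.

\begin{lemma}
Any solution returned by the algorithm has value at least $s_\ell$.
\end{lemma}
\begin{proof}
If $L(p(R))$ meets $T(z)$, then $z$ is matched to a request of $R$. So no tile meets the labels of two rectangles. As the tiles cover the plane, the labels are disjoint.
\end{proof}

To analyse failure, we give each $\varphi\in\Phi$ an integer \emph{reach} $\rho(\varphi)$:
\[
\text{diamonds: }\ \rho(\pm x)=\rho(\pm y)=4,\quad \rho(\pm x\pm y)=5;
\qquad
\text{trominoes: }\ \rho(\pm x)=\rho(\pm y)=3 .
\]
An anchor $z$ is \emph{near} a point $p$ if $\varphi(p-z)<\rho(\varphi)-1/N$ for all $\varphi\in\Phi$.

\begin{lemma}
If $\delta^*\ge(1-1/K)f_\ell s_\ell$, then the algorithm does not fail.
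\end{lemma}
\begin{proof}
The inequalities $\varphi\le\rho(\varphi)$ define the octagon with vertices $(\pm4,\pm1),(\pm1,\pm4)$ for diamonds, and the square with vertices $(\pm3,\pm3)$ for trominoes. For $\ell=1,2,\infty$ these vertices have norm $5,\sqrt{17},3$ respectively, which is $f_\ell s_\ell/2$ in each case. Since $\rho(\varphi)\le5$, we have $\rho(\varphi)-1/N\le(1-1/K)\rho(\varphi)$. So if $z$ is near $p$, then
\[
d_\ell(p,z)<(1-1/K)f_\ell s_\ell/2\le\delta^*/2 .
\]
Hence no anchor is near two points of an optimal solution $p^*$. By Lemma~\ref{lem:near} below, each request of each rectangle $R$ accepts an anchor near $p^*(R)$; assign it one. Requests of different rectangles receive different anchors. So do different requests of one small rectangle, by construction. Thus the matching of Step~4 exists.
\end{proof}

\begin{lemma}
\label{lem:near}
Let $R$ be an input rectangle and let $p\in R$. Every request of $R$ accepts an anchor near $p$.
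\end{lemma}

The reason is that a rectangle cannot extend far from a tile without running into another core.

\begin{claim}
\label{cl:cross}
Suppose that $L(q)$ meets $T(z)$, and that $\varphi(p-z)\ge\rho(\varphi)$ for some $\varphi\in\Phi$. Then the axis-parallel rectangle $S$ with opposite corners $p$ and $q$ meets a core other than $C(z)$.
\end{claim}
\begin{proof}
Translate so that $z=(0,0)$, and write $q=(a,b)$. Both tilings are symmetric under exchanging $x$ and $y$, and the diamond tiling is also symmetric under reflection in either axis. So we may assume that $\varphi=\pm x$ or $\varphi=x+y$.

\smallskip\noindent
\textbf{Case 1: $\varphi=\pm x$.} The rectangle $S$ contains the horizontal segment from $q$ to one of the lines $x=\pm\rho(\varphi)$. It therefore suffices to find points of other cores on the line $y=b$, one on each side of $q$, with $|x|\le\rho(\varphi)$.

For diamonds, $L(q)$ meets $T(z)$ exactly when $|a|+|b|<3$. For trominoes, it does so exactly when $a,b\in(-1,2)$ and $\min(a,b)<1$. The table lists the required points.
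\[
\begin{array}{l|c|c|c|c}
 & \text{if} & \text{then} & \text{points} & \text{anchors of their cores}\\ \hline
\text{diamonds} & |b|\le1 & |a|<3 & (\pm4,b) & (\pm4,0)\\
 & 1<|b|<3 & |a|<2 & (\pm2,b) & (\pm2,\,2\operatorname{sgn}b)\\ \hline
\text{trominoes} & -1<b<0 & -1<a<2 & (-1,b),\ (2,b) & (-1,-1),\ (2,-1)\\
 & 0\le b<1 & -1<a<2 & (-3,b),\ (3,b) & (-3,0),\ (3,0)\\
 & 1\le b<2 & -1<a<1 & (-2,b),\ (1,b) & (-2,1),\ (1,1)
\end{array}
\]

\smallskip\noindent
\textbf{Case 2: $\varphi=x+y$.} Here the tiles are diamonds, $\varphi(q)<3$ and $\varphi(p)\ge5$. So the diagonal of $S$ from lower left to upper right contains a point with $x+y=3$ and a point with $x+y=5$. These two points span a rectangle $S'\subseteq S$ whose width and height sum to $2$. On $S'$ we have $|x+y-4|\le1$, while $x-y$ ranges over a closed interval of length $2$. Hence some point of $S'$ also satisfies $|x-y-4k|\le1$ for an integer $k$. It lies in the core of the anchor with $x+y=4$ and $x-y=4k$.
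\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
If $R$ is small, let $q$ be its lower left corner and let $z$ be the anchor that the request accepts. If $R$ is big, let $q$ minimize $d_1(p,q)$ among the points of $R$ that lie in a core, and let $C(z)$ be that core. In both cases the request accepts $z$, and $L(q)$ meets $T(z)$. We show that $z$ is near $p$.

Suppose not. Then $\varphi(p)\ge k-1/N$ for some $\varphi\in\Phi$, where $k=\varphi(z)+\rho(\varphi)$ is an integer. By $(*)$, the maximum of $\varphi$ on $R$ is at least $k$. This maximum can be reached from $p$ by axis-parallel moves inside $R$ along which $\varphi$ grows at unit speed. So some $p'\in R$ has $\varphi(p')\ge k$ and $d_1(p,p')\le1/N$.

By Claim~\ref{cl:cross}, the rectangle spanned by $p'$ and $q$ contains a point $q'$ of a core other than $C(z)$. Since $q'\in R$, this is a contradiction if $R$ is small. If $R$ is big, then $q$ and $q'$ lie in different cores, so
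\[
d_1(p',q')=d_1(p',q)-d_1(q,q')\le d_1(p',q)-1 .
\]
It follows that $d_1(p,q')\le d_1(p,q)-1+2/N<d_1(p,q)$, contradicting the choice of $q$.
\end{proof}

\section{Approximating the optimization problem}

We now derive the main theorem, treating the three norms together.

\begin{theorem}
\label{thm:opt}
For $\ell\in\{1,2,\infty\}$, a solution of value at least $\delta^*/f_\ell$ can be found in $O(n^2\log^2n)$ time, where $f_1=5$, $f_2=\sqrt{34}$ and $f_\infty=6$.
\end{theorem}

The search starts from a rough estimate of $\delta^*$. For each pair of input rectangles, take the largest $L_\infty$-distance between a point of one and a point of the other. Let $\Delta$ be the least of these numbers. It is an integer in $[0,D]$ and can be computed in $O(n^2)$ time. If $\Delta=0$, then $\delta^*=0$ and every solution is optimal, so assume $\Delta>0$.

\begin{claim}
\label{cl:rough}
$\Delta/(6n)\le\delta^*\le2\Delta$.
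\end{claim}
\begin{proof}
We have $d_\infty\le d_\ell\le2d_\infty$. This gives the upper bound, and lets us prove the lower bound in $L_\infty$. First choose any point in each rectangle whose sides are both at most $\Delta/3$. By the definition of $\Delta$ and the triangle inequality, these points are at least $\Delta/3$ apart. Then take the other rectangles in turn. Each contains $n$ candidate points that are pairwise at least $\Delta/(3n)$ apart. Each of the at most $n-1$ points chosen so far is closer than $\Delta/(6n)$ to at most one candidate, so some candidate can be chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Consider the evenly spaced scales
\[
\gamma_k=\frac{k\Delta}{60nK},\qquad k=K,\ K+1,\ \dots,\ 180nK .
\]
Each is a rational with $O(\log(nD))$ bits. By Theorem~\ref{thm:place} and Claim~\ref{cl:rough}, $\Place$ succeeds at the first scale, since $f_\ell s_\ell\gamma_K\le10\gamma_K=\Delta/(6n)\le\delta^*$. It fails at the last, since $s_\ell\gamma_{180nK}\ge3\Delta>\delta^*$.

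Bisect the range of indices, always keeping a success at the lower end and a failure at the upper end. This does not require $\Place$ to be monotone. After $O(\log n)$ calls we have an index $k>K$ such that $\Place(\gamma_{k-1})$ succeeds and $\Place(\gamma_k)$ fails. The failure gives
\begin{equation}
\label{eq:step}
\delta^*<\Bigl(1-\frac1K\Bigr)f_\ell s_\ell\gamma_k\le\Bigl(1-\frac1k\Bigr)f_\ell s_\ell\gamma_k=f_\ell s_\ell\gamma_{k-1}.
\end{equation}
So the solution returned by $\Place(\gamma_{k-1})$ has value at least $s_\ell\gamma_{k-1}>\delta^*/f_\ell$. Each call takes $O(n^2\log n)$ time.
\end{proof}

The same scales give the decision theorem of~\cite{biedl}, in which the target distance is prescribed.

\begin{corollary}
\label{cor:dec}
Let $\delta>0$ be given as a rational number or, for $\ell=2$, by its rational square. In $O(n^2\log n)$ time one can find a solution of value at least $\delta$, or conclude that $\delta>\delta^*/f_\ell$.
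\end{corollary}
\begin{proof}
By binary search, comparing squares, find the least $k$ in the range above with $s_\ell\gamma_k\ge\delta$. If there is none, which includes the case $\Delta=0$, then $\delta>3\Delta\ge\delta^*$. Otherwise run $\Place(\gamma_k)$. A success gives the required solution. A failure implies $k>K$, and then~\eqref{eq:step} gives $\delta^*<f_\ell s_\ell\gamma_{k-1}<f_\ell\delta$.
\end{proof}

\section{Conclusions}

The three approximation factors come from the reaches $3$, $4$ and $5$ in Claim~\ref{cl:cross}. The rest of the correctness proof, and the whole search, are common to both tilings. We end with two questions.

\begin{enumerate}
\item Is there a tiling with smaller reaches relative to the size of a label? Unless $\mathrm P=\mathrm{NP}$, the factors cannot go below $1.5$ in $L_1$ and $L_\infty$, or below $1.4425$ in $L_2$~\cite{biedl}, which leaves a wide gap.
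\item What factors do tilings give for axis-parallel boxes in three or more dimensions?
\end{enumerate}

\end{document}
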